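\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
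\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ub}{\overline{U}_M}
\newcommand{\Pb}{\overline{P}_M}
\newcommand{\Grb}{\overline{Gr}(M)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The closure of the slack realization space of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact relationship between the slack and Grassmannian models for the realization space of a matroid. Brandt and Wiebe matched the two models over a field, up to radical and away from the coordinate hyperplanes. We remove all three restrictions. Over any commutative ring, the slack ideal is an elimination ideal of the saturated universal realization ideal, and it defines an explicit blow-up of the closed Grassmannian model. We then ask whether this blow-up has mild singularities when the Grassmannian model is smooth. For uniform matroids of rank at most three it is normal and Cohen--Macaulay. In each rank at least four, the singularity types that occur over $\ZZ$ are exactly those of reduced, equidimensional, flat schemes of finite type.
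\end{abstract}

\section{Introduction}

The realizations of a matroid $M$ are classically recorded by their Pl\"ucker vectors, which form a locally closed subscheme $Gr(M)$ of a Grassmannian. By Mn\"ev's universality theorem, in the form given by Lafforgue \cite{Laf} (see also \cite{Car,LV}), these schemes can have arbitrary singularities and need not be reduced. Building on work for polytopes \cite{GMTW}, Brandt and Wiebe \cite{BW} record a realization by its slack matrix instead, and describe these matrices by a saturated determinantal ideal $I_M$. Their main theorem \cite[Theorem~3.8]{BW} links the two models through a \emph{universal realization ideal} $U_M$ in both sets of variables. Writing $\Ub$ for its saturation, they deduce $\sqrt{I_M}=\sqrt{\Ub}\cap\kk[\xx]$ over a field, and suggest that no stronger relationship may hold.

Explicit maps between the points of the two models were later given by Gouveia, Macchia and Wiebe \cite{GMW}. That bases and hyperplanes carry the same multiplicative information goes back to the Tutte groups of Dress and Wenzel \cite{DW}; see also \cite{BL}. These comparisons concern matrices of a fixed support. The slack ideal, however, defines a closed scheme, which also contains all degenerations of slack matrices.

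We extend the theorem of Brandt and Wiebe to this whole scheme. Over every commutative ring we prove $I_M=\Ub\cap\kk[\xx]$. We also prove that the scheme $X_M$ defined by $I_M$ in a product of projective spaces is the blow-up of the closure of $Gr(M)$ along a product of explicit ideals, one for each hyperplane. In particular the two open models are isomorphic as schemes.

One would then like the two closed models to share properties such as normality. The test case is that of uniform matroids, where the closure of $Gr(M)$ is a full Grassmannian. We show that $X_M$ is then normal and Cohen--Macaulay in rank at most three, and that from rank four on it satisfies Murphy's law in the sense of Vakil \cite{Vak}, to the full extent possible for an irreducible variety. Keel and Tevelev \cite{KT} used Mn\"ev's theorem to find arbitrary singularities on boundary strata of Chow quotients of Grassmannians. Here the singularities lie on the irreducible space itself. The spaces involved are relatives of the configuration varieties of Magyar \cite{Mag} and the graph varieties of Martin \cite{Mar}.

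In Section~\ref{SEC:slack} we study slack matrices over a ring and show that their rank cannot drop on $X_M$. In Section~\ref{SEC:models} we prove the comparison of the two models, Theorem~\ref{THM:main}. In Section~\ref{SEC:sing} we prove the result on singularities, Theorem~\ref{THM:sing}, and deduce that the degree of the slack ideal of a uniform matroid can depend on the characteristic. Appendix~\ref{AP:notation} lists our notation.

\section{The slack matrix over a ring}\label{SEC:slack}

Let $\kk$ be a commutative ring. Let $M$ be a matroid of rank $r\geq1$ on a set $E$ of size $n$, with set of bases $\BB$ and set of hyperplanes $\HH$. We do not assume that $M$ is simple or realizable. Results of \cite{BW} are numbered as in the arXiv version of April 2018, where the rank is called $d+1$.

\begin{definition}
The \emph{symbolic slack matrix} $S_M(\xx)$ is the $E\times\HH$ matrix whose $(i,H)$ entry is a variable $x_{iH}$ if $i\notin H$, and $0$ if $i\in H$. The \emph{slack ideal} is
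\[
I_M=\big\langle (r+1)\text{-minors of }S_M(\xx)\big\rangle:\Big(\prod x_{iH}\Big)^\infty\subseteq\kk[\xx].
\]
It is homogeneous in each column, so it defines a closed subscheme
\[
X_M\subseteq\prod_{H\in\HH}\PP^{|E\setminus H|-1}.
\]
We write $X_M^\circ$ for the open subscheme on which all $x_{iH}$ are invertible.
\end{definition}

Over a field, the points of $X_M^\circ$ form the slack realization space of \cite{BW}. Since $I_M$ is saturated, $X_M$ is the scheme-theoretic closure of $X_M^\circ$. The part of $\Spec\kk[\xx]/I_M$ on which no column vanishes is a torus bundle over $X_M$.

The rank bound of \cite[Lemma~2.2]{BW} assumes that the support of a matrix is exactly that of $S_M(\xx)$. Much less is needed.

\begin{lemma}\label{LEM:rank}
Let $S$ be an $E\times\HH$ matrix over a field, with $S_{iH}=0$ for $i\in H$. If no column of $S$ is zero, then $S$ has rank at least $r$.
\end{lemma}

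\begin{proof}
Suppose that $i_1,\dots,i_k$ have been chosen, where $0\leq k<r$. They lie in some hyperplane $H_{k+1}$. Choose $i_{k+1}$ with $S_{i_{k+1}H_{k+1}}\neq0$. The matrix $(S_{i_aH_b})_{1\leq a,b\leq r}$ is triangular with nonzero diagonal.
\end{proof}

\begin{corollary}\label{COR:pi}
On $X_M$, the columns of $S_M(\xx)$ span a subbundle of rank $r$ of $\OO^E$. Hence they define a morphism $\pi:X_M\to Gr(r,n)$.
\end{corollary}

\begin{proof}
All $(r+1)$-minors vanish, and by Lemma~\ref{LEM:rank} some $r$-minor is invertible near any given point.
\end{proof}

\begin{remark}
Every column is needed here. Take the slack matrix of a realization, delete the column $H$, multiply the rows outside $H$ by $\varepsilon$, and let $\varepsilon\to0$. All remaining columns have nonzero limits, but the limit matrix has rank at most $r-1$.
\end{remark}

Let $V$ be an $r\times E$ matrix over a ring $R$, with columns $v_i$ and maximal minors $p_\sigma(V)$. We call $V$ a \emph{realization} of $M$ if $p_\sigma(V)$ is a unit for $\sigma\in\BB$ and is zero otherwise. For $J=\{j_1<\dots<j_{r-1}\}$, define $\alpha_J\in R^r$ by $\alpha_J\cdot v=\det(v,v_{j_1},\dots,v_{j_{r-1}})$, and put $p_{iJ}(V)=\alpha_J\cdot v_i$. We fix a basis $J_H$ of each hyperplane $H$.

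\begin{lemma}\label{LEM:normal}
Let $V$ be a realization over $R$ and let $J$ be a basis of a hyperplane $H$. Then $p_{iJ}(V)$ is zero for $i\in H$ and a unit for $i\notin H$. A vector orthogonal to all $v_i$ with $i\in H$ is a multiple of $\alpha_J$.
\end{lemma}

\begin{proof}
The first claim is the definition. For $i\notin H$, the columns indexed by $J\cup\{i\}$ form a basis of $R^r$, which gives the second.
\end{proof}

The next statement is the version over rings of \cite[Theorem~2.5]{BW}.

\begin{prop}\label{PROP:factor}
Let $S$ be an $E\times\HH$ matrix over $R$ such that $S_{iH}$ is zero for $i\in H$ and a unit for $i\notin H$. The $(r+1)$-minors of $S$ vanish if and only if
\[
S_{iH}=t_H\,p_{iJ_H}(V)\qquad\text{for all $i$ and $H$,}
\]
for some realization $V$ over $R$ and some units $t_H$. In that case the column span of $S$ is the row span of $V$.
\end{prop}

\begin{proof}
For a basis $B$, let $D_B$ be the submatrix of $S$ whose rows are the elements $b\in B$ and whose columns are the hyperplanes spanned by the sets $B\setminus\{b\}$. It is diagonal and invertible.

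If $S$ has the stated form, then $S=V^\top W$ for an $r\times\HH$ matrix $W$, so its $(r+1)$-minors vanish. Since $D_B$ is invertible, so is the corresponding $r\times r$ submatrix of $W$. This proves the last claim.

Conversely, suppose the minors vanish. Fix a basis $B$ and let $V^\top$ consist of the $r$ columns of $S$ that meet $D_B$. The vanishing of the minors bordering $D_B$ gives $S=V^\top W$ for some $W$, with columns $w_H$. For any basis $B'$, the matrix $D_{B'}$ has $V_{B'}^\top$ as a factor, so $p_{B'}(V)$ is a unit. A non-basis $\sigma$ of size $r$ lies in some hyperplane $H$. Then $V_\sigma^\top w_H=0$, and so $p_\sigma(V)w_H=0$. Pairing with $v_i$ for some $i\notin H$ gives $p_\sigma(V)=0$. Thus $V$ is a realization. By Lemma~\ref{LEM:normal} we have $w_H=t_H\alpha_{J_H}$, and $t_H$ is a unit because it divides $S_{iH}$ for $i\notin H$.
\end{proof}

\section{Realization space models}\label{SEC:models}

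Let $\kk[\pp]$ have one variable $p_B$ for each basis, and let $P_M\subseteq\kk[\pp]$ be obtained from the Pl\"ucker ideal by setting the non-basis variables to zero. As above, $p_{iJ}$ denotes $p_{J\cup\{i\}}$ with the sign of the permutation that sorts $(i,J)$. Put
\[
\Pb=P_M:\Big(\prod p_B\Big)^\infty,\qquad A_M=\kk[\pp]/\Pb,\qquad \Grb=\Proj A_M.
\]
The \emph{Grassmannian of $M$} is the open subscheme $Gr(M)\subseteq\Grb$ on which all $p_B$ are invertible. Its scheme-theoretic closure is $\Grb$.

\subsection{The saturated universal realization ideal}

\begin{definition}[{\cite[Definition~3.7]{BW}}]
For $H\in\HH$, let $M_H$ be the matrix with rows indexed by $i\notin H$, with one column $(x_{iH})$, and with one column $(p_{iJ})$ for each basis $J$ of $H$. The \emph{universal realization ideal} $U_M\subseteq\kk[\xx,\pp]$ is generated by $P_M$ and the $2$-minors of all the $M_H$.
\end{definition}

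Let $\Ub$ be the saturation of $U_M$ by the product of all the variables. It defines a closed subscheme $\Gamma_M$ of $\prod_H\PP^{|E\setminus H|-1}\times\PP^{|\BB|-1}$. We also consider the ideals $\fj_H=\langle p_{iJ_H}: i\notin H\rangle$ of $A_M$, and the homomorphism
\[
\rho:\kk[\xx,\pp]\to A_M[t_H:H\in\HH],\qquad x_{iH}\mapsto t_H\,p_{iJ_H},\quad p_B\mapsto p_B.
\]
The image of $\rho$ is the multi-Rees algebra of the ideals $\fj_H$. Our first main result is the following.

\begin{theorem}\label{THM:main}
Let $M$ be any matroid and $\kk$ any commutative ring.
\begin{enumerate}[label=(\roman*)]
\item $\Ub=\ker\rho$.
\item $\Ub\cap\kk[\pp]=\Pb$ and $\Ub\cap\kk[\xx]=I_M$.
\item $\Gamma_M$ is the graph of $\pi$. In particular, the projection $\Gamma_M\to X_M$ is an isomorphism.
\item The morphism $\pi$ identifies $X_M$ with the blow-up of $\Grb$ along $\prod_H\fj_H$. It restricts to an isomorphism from $X_M^\circ=\pi^{-1}(Gr(M))$ onto $Gr(M)$.
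\end{enumerate}
\end{theorem}

We first compute what happens when the Pl\"ucker variables are inverted. Let $A_M^\circ$ be the corresponding localization of $A_M$. By the usual description of the charts of the Grassmannian, there is a realization over $A_M^\circ$ whose nonzero maximal minors are the $p_B$.

\begin{lemma}\label{LEM:local}
The map $\rho$ induces an isomorphism
\[
(\kk[\xx,\pp]/U_M)\big[p_B^{-1}:B\in\BB\big]\cong A_M^\circ[t_H:H\in\HH].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:normal}, over $A_M^\circ$ every Pl\"ucker column of $M_H$ is a multiple of the column $J_H$, and the entries of that column are units. Fix $i_H\notin H$. The $2$-minors of $M_H$ then generate the same ideal as the elements $x_{iH}-(x_{i_HH}/p_{i_HJ_H})\,p_{iJ_H}$. The quotient by these ideals is a polynomial ring in the elements $t_H=x_{i_HH}/p_{i_HJ_H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
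(i) Since $A_M\subseteq A_M^\circ$, Lemma~\ref{LEM:local} shows that $\ker\rho$ is the saturation of $U_M$ by the $p_B$. Each $\rho(x_{iH})$ is a nonzerodivisor, so saturating further by the $x_{iH}$ changes nothing.

(ii) The first equality follows from (i). The matrix $\rho(S_M(\xx))$ factors through $r$ columns over $A_M^\circ[t_H]$, so its $(r+1)$-minors vanish. As $\ker\rho$ is saturated, $I_M\subseteq\ker\rho$. For the reverse inclusion, let $R$ be the ring $\kk[\xx]/I_M$ with all variables inverted. Proposition~\ref{PROP:factor} writes $S_M(\xx)$ over $R$ in terms of a realization $V$ and units $t_H$. These define a homomorphism $A_M[t_H]\to R$, whose composite with $\rho|_{\kk[\xx]}$ is the natural map $\kk[\xx]\to R$. The kernel of that map is $I_M$, so $\ker\rho\cap\kk[\xx]\subseteq I_M$.

(iii) Let $\Gamma_M^\circ\subseteq\Gamma_M$ be the open subscheme on which all variables are invertible. By Lemma~\ref{LEM:local}, it is the graph of the morphism $Gr(M)\to X_M^\circ$ given by the columns $(p_{iJ_H})_i$. By Proposition~\ref{PROP:factor}, applied locally, this morphism is inverse to $\pi|_{X_M^\circ}$. Hence $\Gamma_M^\circ$ is also the graph of $\pi|_{X_M^\circ}$. The graph of $\pi$ is a closed subscheme isomorphic to $X_M$, so it is the scheme-theoretic closure of $\Gamma_M^\circ$. So is $\Gamma_M$, because $\Ub$ is saturated.

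(iv) Choose a basis $B$ and elements $i_H\notin H$, and consider the chart of $\Gamma_M$ on which $p_B$ and all $x_{i_HH}$ are invertible. By (i), its coordinate ring is obtained from that of the chart $p_B\neq0$ of $\Grb$ by adjoining the fractions $p_{iJ_H}/p_{i_HJ_H}$. These are the standard charts of the blow-up along $\prod_H\fj_H$. Over $Gr(M)$ all these fractions are units, so the preimage of $Gr(M)$ is $\Gamma_M^\circ$. Now apply (iii).
\end{proof}

Both projections in \cite[Theorem~3.8]{BW} now extend over the boundary.

\begin{corollary}\label{COR:proj}
The ideal $I_M$ is radical (respectively prime) if and only if $Gr(M)$ is reduced (respectively integral). If $\kk$ is an algebraically closed field, then the points of $\VV(\Ub)$ with $\pp\neq0$ project onto all of $\VV(I_M)$, and those that also have no zero column project onto all of $\Grb$.
\end{corollary}

\begin{proof}
The ring $\kk[\xx]/I_M$ embeds in its localization at the variables, which is the coordinate ring of the product of $Gr(M)$ with a torus. This gives the first claim. After projectivizing $\pp$, the first projection is proper, and its image contains the dense torus part of $\VV(I_M)$. Similarly $\pi$ is proper and its image contains $Gr(M)$.
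\end{proof}

\begin{remark}
The saturation cannot be omitted, even on the Pl\"ucker side, so it should be understood in \cite[Theorem~3.8(i)]{BW}. Indeed $\VV(U_M)$ always contains the points with $\xx=0$ and a single nonzero $p_B$, whereas $Gr(M)$ may be empty.
\end{remark}

\begin{example}
Let $M$ be a circuit on $n\geq3$ elements. Then $\Grb=\PP^{n-1}$, and the $\fj_H$ are the ideals generated by two coordinates. Hence $X_M$ is the toric variety of the permutohedron.
\end{example}

\section{Singularities of slack varieties}\label{SEC:sing}

Write $X_{r,n}$ for $X_M$ when $M$ is the uniform matroid of rank $r$ on $n$ elements. By Theorem~\ref{THM:main}, it is the blow-up of the smooth scheme $Gr(r,n)$ along the product of the ideals
\[
\fj_J=\langle p_{iJ}:i\in E\rangle,\qquad |J|=r-1.
\]
Following \cite{Vak}, a \emph{singularity type} is a class of pointed $\kk$-schemes under the equivalence relation generated by smooth pointed $\kk$-morphisms.

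\begin{theorem}\label{THM:sing}\hfill
\begin{enumerate}[label=(\roman*)]
\item Over any field, $X_{r,n}$ is smooth for $r\leq2$, and normal and Cohen--Macaulay for $r=3$.
\item Let $r\geq4$ and let $\kk$ be $\ZZ$, $\QQ$ or $\FF_p$. Let $W$ be a reduced equidimensional scheme, flat and of finite type over $\kk$, and let $w\in W$. For all sufficiently large $n$, the singularity type of $(W,w)$ occurs on $X_{r,n}$.
\end{enumerate}
\end{theorem}

No other types can occur in (ii), since $X_{r,n}$ is itself integral, flat and of finite type. For (ii) we first realize $(W,w)$ on a deformation to a normal cone, and then use Mn\"ev's theorem to find that deformation inside $X_{r,n}$.

\subsection{Rank at most three}

We use the following result of Bruns and Conca \cite[Theorem~6.9]{BC}: the multi-Rees algebra of finitely many ideals generated by linear forms, in a polynomial ring over a field, is normal and Cohen--Macaulay. Hence so is the blow-up of affine space along the product of such ideals.

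\begin{proof}[Proof of Theorem~\ref{THM:sing}(i)]
We may assume that $\kk$ is algebraically closed. Let $\widetilde X$ be the pullback of $X_{r,n}$ to the variety of $r\times n$ matrices of rank $r$. It is a $GL_r$-bundle over $X_{r,n}$, and it is the blow-up of this variety along $\prod\fj_J$. The columns $v_i$ span, so $\fj_J$ is generated by the entries of $\alpha_J$. Let $\fm_i$ be generated by the entries of $v_i$. For $r=1$ there is nothing to blow up. For $r=2$ the $\fj_J$ are the $\fm_i$, so $\widetilde X$ is open in a product of blown-up planes.

Let $r=3$. We claim that each $\fm_i$ is invertible on $\widetilde X$. Near a given point, $v_i\times v_j$ is a multiple of a nowhere vanishing vector $w_{ij}$, which is orthogonal to $v_i$ and $v_j$. Fix $j\neq i$ and choose $k$ with $w_{ij}\cdot v_k\neq0$ at the point. Then $w_{ij}$ and $w_{ik}$ are independent there, so $v_i=\tau\,(w_{ij}\times w_{ik})$ for a function $\tau$, and $\fm_i=\langle\tau\rangle$.

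We may therefore blow up the $\fm_i$ first. Near any point of that blow-up, after a linear change of coordinates on $\kk^3$, we have local coordinates with $v_i=\tau_i(a_i,b_i,1)$. Then $\fj_{\{i,j\}}=\tau_i\tau_j\langle a_i-a_j,\,b_i-b_j\rangle$. Thus $\widetilde X$ is locally the blow-up of an affine space along a product of ideals generated by linear forms.
\end{proof}

\subsection{Deformation to the normal cone}

From now on $\kk$ is $\ZZ$, $\QQ$ or $\FF_p$. For a closed subscheme $Z$ of a smooth affine $\kk$-scheme $A$, with ideal $I$, put
\[
\DD(Z,A)=\Spec\OO(A)[\,y,\ I/y\,],
\]
where $y$ is a new variable. This is the deformation to the normal cone. Its points with $y=0$ lie over $Z$. The first lemma is an application of Newton's method in the form used by Tougeron \cite{Tou}.

\begin{lemma}\label{LEM:newton}
Let $(W,w)$ be as in Theorem~\ref{THM:sing}(ii). For some closed subscheme $Z\subseteq\AAA^m$, its singularity type occurs at a point of $\DD(Z,\AAA^m)$ with $y=0$.
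\end{lemma}

\begin{proof}
We may assume that $W\subseteq\AAA^m$ has ideal $\fb\subseteq O=\kk[z_1,\dots,z_m]$ and pure codimension $c$. Put $O_W=O/\fb$. The hypotheses imply that $W$ is smooth over $\kk$ at its generic points. In the semilocal ring of $O$ at these points, $\fb$ is therefore generated by $c$ elements whose Jacobian matrix has a right inverse modulo $\fb$. Clearing denominators, we find $F_1,\dots,F_c\in\fb$, an $m\times c$ matrix $\Xi$ over $O$, and $Q\in O$ which is a nonzerodivisor on $W$, such that
\[
Q\fb\subseteq\langle F_1,\dots,F_c\rangle,\qquad \mathrm{Jac}(F)\,\Xi\equiv Q\cdot\mathrm{Id}\pmod{\fb}.
\]
If $Q(w)\neq0$, then $W$ is smooth at $w$ and we take $Z=\AAA^m$. So assume $Q(w)=0$.

Let $u_j=F_j/Q^2$ and $T=O[u_1,\dots,u_c]\subseteq O[1/Q]$. The first condition gives $\fb\subseteq\langle u\rangle T$. Define $\phi:O\to O_W[\eta_1,\dots,\eta_c]$ by $z\mapsto z+Q\,\Xi\,\eta$. Taylor's formula gives
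\[
\phi(Q)=Qg\ \text{ with } g\in1+\langle\eta\rangle,\qquad \phi(F_j)\in Q^2\big(\eta_j+\langle\eta\rangle^2\big).
\]
Hence $\phi$ extends to $T\to O_W[\eta,1/g]$, with $u_j\mapsto\eta_j$ modulo $\langle\eta\rangle^2$. On associated graded rings we obtain maps
\[
O_W[\eta]\longrightarrow \mathrm{gr}_{\langle u\rangle}T\longrightarrow O_W[\eta],
\]
where the first sends $\eta_j$ to $u_j$. The first map is surjective and the composite is the identity, so both are isomorphisms. Thus $\phi$ identifies the $u$-adic and $\eta$-adic completions, and $\Spec O_W[\eta,1/g]\to\Spec T$ is \'etale at $(w,0)$. So $\Spec T$ has the required type at a point where $Q=0$.

Finally let $Z$ be defined by $F_1,\dots,F_c,Q^2$. The open subscheme of $\DD(Z,\AAA^m)$ on which $s=Q^2/y$ is invertible is $\Spec T[s^{\pm1}]$, and on it $y=Q^2/s$.
\end{proof}

The second lemma is a form of the fact that normal cones are intrinsic \cite{BF}. Below, $K$ is an algebraically closed field, and the type of a $K$-point is the type of its image.

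\begin{lemma}\label{LEM:intrinsic}
Let $Z\subseteq A$ and $Z'\subseteq A'$ be as above, let $f:Z'\to Z$ be smooth, and let $z'\in Z'(K)$. For every $K$-point of $\DD(Z,A)$ over $f(z')$ with $y=0$, there is a $K$-point of $\DD(Z',A')$ over $z'$ with $y=0$ and the same singularity type.
\end{lemma}

\begin{proof}
Embed $Z'$ in $A''=A'\times A$ as the graph of $f$, and let $\mathrm{pr}:A''\to A$ be the projection. Both $Z'$ and $\mathrm{pr}^{-1}(Z)$ are smooth over $Z$. So near $z'$, the subscheme $Z'$ is cut out in $\mathrm{pr}^{-1}(Z)$ by functions $t_1,\dots,t_b$ with independent differentials relative to $Z$. Lifting them to $A''$ gives a morphism to $A\times\AAA^b$ which is smooth near $z'$, and under which $Z'$ is locally the preimage of $Z\times0$. The formation of $\DD$ commutes with flat base change, and
\[
\DD(Z\times0,A\times\AAA^b)=\DD(Z,A)\times\AAA^b,
\]
with coordinates $t_j/y$ on the last factor. Hence $\DD(Z',A'')\to\DD(Z,A)$ is smooth at the points over $z'$, and the given point lifts to one of these. The same argument for the other projection shows that $\DD(Z',A'')\to\DD(Z',A')$ is smooth at this lift. Its image is the point we want.
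\end{proof}

\subsection{Lifting a plane configuration}

For a matroid $N$ of rank three, let $\RR(N)$ be the scheme of matrices that realize $N$. We use Mn\"ev's theorem in the following form.

\begin{theorem}[{\cite[Theorem~I.14]{Laf}, \cite[Theorem~5.3]{Car}}]\label{THM:mnev}
For every affine scheme $Z$ of finite type over $\ZZ$, there is a simple matroid $N_0$ of rank three with a smooth surjection $\RR(N_0)\to Z$.
\end{theorem}

The cited results identify the quotient of $\RR(N_0)$ by projective equivalence with an open subscheme of $Z\times\AAA^s$ that surjects onto $Z$. By base change, the theorem also holds over $\QQ$ and $\FF_p$.

Fix $r\geq4$ and $(W,w)$. Take $Z$ and a $K$-point of $\DD(Z,\AAA^m)$ from Lemma~\ref{LEM:newton}. Take $N_0$, on a set $E_0$, from Theorem~\ref{THM:mnev}, and choose a realization over $K$ that maps to the corresponding point of $Z$. View it as a configuration in $\PP^2_K$ and enlarge it as follows.
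\begin{enumerate}
\item Add three general points $b_1,b_2,b_3$. The three lines $\ell_1,\ell_2,\ell_3$ that they span are the \emph{sides}.
\item Through each $i\in E_0$ draw three general lines, the \emph{transversals}, and add the points where they meet the sides. Each transversal then carries four points $i,c_1,c_2,c_3$, with $c_k\in\ell_k$.
\item Add any number of general points on $\ell_1$.
\end{enumerate}
Let $N$ be the resulting simple matroid, $E'$ its ground set, $q^0=(q_i^0)_{i\in E'}$ its realization, and $\mathcal C$ its set of collinear triples. Each new point lies on at most two lines spanned by earlier points. By Lemma~\ref{LEM:normal}, adding it replaces the realization scheme by an open subscheme of a vector bundle over it. So $\RR(N)\to Z$ is smooth.

Let $q=(q_i)_{i\in E'}$ be a $3\times E'$ matrix of variables, with minors $[ijk]$, and put
\[
\DD=\Spec\kk\big[\,q,\ y,\ [C]/y: C\in\mathcal C\,\big].
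\]
Near $q^0$, the scheme $\RR(N)$ is defined by the minors $[C]$. By Lemma~\ref{LEM:intrinsic}, $\DD$ has a $K$-point $\xi$ with $q=q^0$ and $y=0$ whose singularity type is that of $(W,w)$.

We now place this configuration in rank $r$. Let $E=E'\sqcup\{a\}\sqcup G$, where $|G|=r-4$, and let $n=|E|$. Let $\mathcal A$ be the scheme of $r\times E$ matrices
\[
V=\begin{pmatrix} q&0&0\\ \psi&1&0\\ \gamma&0&\mathrm{Id}\end{pmatrix},
\]
with column blocks $E'$, $\{a\}$, $G$, such that $[b_1b_2b_3]$ is invertible and the row $\psi$ and the block $\gamma$ vanish in the columns $b_1,b_2,b_3$. It is the product of $GL_3$ with a chart of $Gr(r,n)$. So the blow-up $\widetilde X$ of $\mathcal A$ along $\prod\fj_J$ is smooth over $X_{r,n}$.

Fix $o\in E_0$, identify $y$ with $\psi_o$, and put
\[
\fa=\big\langle\psi_i,\ [C]: i\in E',\ C\in\mathcal C\big\rangle,\qquad Y=\Spec\OO(\mathcal A)[\fa/y].
\]
Then $Y$ is open in the product of $\DD$ with an affine space, whose coordinates are the free entries of $\gamma$ and the $\psi_i/y$ for $i\neq o,b_1,b_2,b_3$. A $K$-point $\beta$ of $Y$ over $\xi$ is thus given by values $\gamma^0$ of $\gamma$ and $\psi^0$ of $\psi/y$, with $\psi_o^0=1$. Let $V^0$ be the matrix above with entries $q^0,\psi^0,\gamma^0$.

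We need some notation for the lines of $N$. For each line $\ell$ with at least three points, fix $l\in E'\setminus\ell$. For $i,j,k\in\ell$ and $f\in K^{E'}$, put
\[
\langle ij\rangle=[ijl](q^0),\qquad \Delta_{ijk}(f)=f_i\langle jk\rangle-f_j\langle ik\rangle+f_k\langle ij\rangle.
\]
Here $\langle ij\rangle\neq0$ for $i\neq j$. The numbers $\Delta_C(f)$ vanish for all $C\subseteq\ell$ exactly when $f$ is \emph{linear on $\ell$}, that is, given there by a linear form in $q_i^0$. For $C\in\mathcal C$ let
\[
\nn_C=\big(([C]/y)(\xi),\ \Delta_C(\psi^0)\big)\in K^2.
\]
Finally, let $\ell=\{i,c_1,c_2,c_3\}$ be a transversal and $\mu\in K^3$. Put $f_i=0$ and $f_{c_k}=\mu_k\psi^0_{c_k}$. Let $\Lambda_\ell(\mu)$ be the determinant of the four vectors $(q_e^0,\psi_e^0,f_e)$ for $e\in\ell$, where the $q^0_e$ are written in a basis of the plane they span. It is a linear form in $\mu$.

\begin{lemma}\label{LEM:general}
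We can choose $\xi$, keeping its singularity type, and $\beta$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $p_\sigma(V^0)\neq0$ for every $r$-set $\sigma$ such that $\sigma\cap E'$ spans $N$. In particular, $\psi_i^0\neq0$ for $i\in E_0$, and $\Delta_C(\psi^0)\neq0$ for $C\in\mathcal C$.
\item For each $i\in E_0$, the forms $\Lambda_\ell$ of the three transversals through $i$ are linearly independent.
\item If $e,i,j,k$ are distinct collinear points, then $\nn_{ejk}$ and $\nn_{eik}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (a) and (b) are open in $(\psi^0,\gamma^0)$ and invariant under scaling $\psi^0$. So it suffices to satisfy each separately, ignoring the normalization $\psi^0_o=1$. For general $(\psi^0,\gamma^0)$, the row span of $V^0$ is a general $r$-dimensional subspace of $K^E$ containing the row span of $(q^0\ 0\ 0)$. This gives (a). The two special cases come from $\sigma=\{b_1,b_2,b_3,i\}\cup G$ and $\sigma=C\cup\{l\}\cup G$. For (b), let $\psi^0$ be $1$ at $i$ and at the point $c_k$ of the $k$th transversal, for $k=1,2,3$, and let it be $0$ at the other six points of these transversals. The $k$th form is then a nonzero multiple of $\mu_k$.

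For (c), the substitution $q\mapsto q+y\dot q$ defines an action on $\DD$ of the additive group of $3\times E'$ matrices $\dot q$. Moving $\xi$ by this action keeps its singularity type and its coordinates $q=q^0$, $y=0$. It adds to $[C]/y$ the derivative of $[C]$ at $q^0$ in the direction $\dot q$. Varying $\dot q_j$ changes the first entry of $\nn_{ejk}$ and does not change $\nn_{eik}$, whose second entry is nonzero. So (c) holds for general $\dot q$.
\end{proof}

The schemes $Y$ and $\widetilde X$ are integral and have the same function field as $\mathcal A$. The next statement is the heart of the proof. It says that the limiting positions of the hyperplanes determine the ratios of all the generators of $\fa$. The argument is similar in spirit to those for parallel redrawings \cite{Whi}.

\begin{prop}\label{PROP:chart}
With these choices, $\OO_{Y,\beta}$ is the local ring of a point of $\widetilde X$.
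\end{prop}

\begin{proof}
\emph{Step 1: each $\fj_J$ is invertible in $\OO_{Y,\beta}$.} Suppose that $\sigma\cap E'$ spans $N$. If $a\in\sigma$, then $p_\sigma$ does not involve $\psi$, and by (a) it is a unit at $\beta$. If $a\notin\sigma$, then $p_\sigma$ is a linear form in $\psi$, and by (a) it is $y$ times a unit. If $\sigma\cap E'$ does not span, then expansion along the first three rows gives $p_\sigma\in\fa$, so $y$ divides $p_\sigma$. Every $(r-1)$-set $J$ contains at least two points of $E'$, so it extends to an $r$-set of the spanning kind. Hence $\fj_J\OO_{Y,\beta}$ is $\langle1\rangle$ or $\langle y\rangle$.

By the universal property of blowing up, $\OO_{Y,\beta}$ dominates a local ring $\OO$ of $\widetilde X$. It suffices to prove that $\fa\OO=y\OO$. Indeed, then $\OO(Y)\subseteq\OO\subseteq\OO_{Y,\beta}$, which forces $\OO=\OO_{Y,\beta}$.

Regard $K$ as an $\OO$-module through $\beta$. The map $\theta^0(f)=(f/y)(\beta)$ is an $\OO$-linear map $\fa\OO\to K$ with $\theta^0(y)=1$. By Nakayama's lemma, it suffices to show that every $\OO$-linear map $\theta:\fa\OO\to K$ is a multiple of $\theta^0$. Fix $\theta$ and put $\psi^1_i=\theta(\psi_i)$.

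\emph{Step 2: one collinear triple.} Let $C=\{i,j,k\}\in\mathcal C$ and $J=C\cup G$. Then $\fj_J\subseteq\fa$, and
\[
p_{aJ}=\pm[C],\qquad p_{lJ}=\pm\big(\psi_l[C]-\epsilon_C\big),\qquad \epsilon_C=\psi_i[jkl]-\psi_j[ikl]+\psi_k[ijl].
\]
So $[C]$ and $\epsilon_C$ lie in $\fj_J$. We have $\theta(\epsilon_C)=\Delta_C(\psi^1)$ and $\theta^0(\epsilon_C)=\Delta_C(\psi^0)\neq0$. The ideal $\fj_J\OO$ is principal, so on it $\theta=\lambda_C\theta^0$ for some $\lambda_C\in K$. Thus
\begin{equation}\label{EQ:lambda}
\big(\theta([C]),\ \Delta_C(\psi^1)\big)=\lambda_C\,\nn_C.
\end{equation}

\emph{Step 3: one line.} Let $e,i,j,k$ be distinct points of a line $\ell$, and consider the relation
\begin{equation}\label{EQ:three}
\langle ei\rangle z_{ejk}-\langle ej\rangle z_{eik}+\langle ek\rangle z_{eij}=0.
\end{equation}
It holds for $z_C=\Delta_C(f)$ and any $f$, by direct expansion. It holds for $z_C=\theta([C])$ and for $z_C=\theta^0([C])$, by the Pl\"ucker relation
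\[
[eil][ejk]-[ejl][eik]+[ekl][eij]=0.
\]
Hence \eqref{EQ:three} holds both for $z_C=\nn_C$ and for $z_C=\lambda_C\nn_C$. Eliminating $\nn_{eij}$ and using (c) gives $\lambda_{ejk}=\lambda_{eik}=\lambda_{eij}$. So $\lambda_C$ takes a single value $\lambda_\ell$ on the triples of $\ell$. By \eqref{EQ:lambda}, the function $\psi^1-\lambda_\ell\psi^0$ is linear on $\ell$.

\emph{Step 4: the whole configuration.} Write $\lambda_k=\lambda_{\ell_k}$. Both $\psi^0$ and $\psi^1$ vanish at $b_1,b_2,b_3$, and each side contains two of these points. So $\psi^1=\lambda_k\psi^0$ on $\ell_k$. Let $i\in E_0$, put $\nu=\psi_i^1/\psi_i^0$, and let $f=\psi^1-\nu\psi^0$. On a transversal $\ell$ through $i$ we have $f_i=0$ and $f_{c_k}=(\lambda_k-\nu)\psi^0_{c_k}$. By Step 3, $f$ is the sum on $\ell$ of a linear function and a multiple of $\psi^0$. Therefore
\[
\Lambda_\ell(\lambda_1-\nu,\ \lambda_2-\nu,\ \lambda_3-\nu)=0
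\]
for all three transversals through $i$, and (b) gives $\lambda_1=\lambda_2=\lambda_3=\nu$. Every point of $E'$ lies in $E_0$ or on a side, so $\psi^1=\lambda_1\psi^0$. The second coordinate of \eqref{EQ:lambda} now shows that $\lambda_C=\lambda_1$ for every $C\in\mathcal C$. Thus $\theta=\lambda_1\theta^0$ on all generators of $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:sing}(ii)]
The morphisms $Y\to\DD$ and $\widetilde X\to X_{r,n}$ are smooth. The point $\beta$ maps to $\xi$, which has the type of $(W,w)$. By Proposition~\ref{PROP:chart}, a neighborhood of $\beta$ in $Y$ is isomorphic to an open subscheme of $\widetilde X$. So this type occurs on $X_{r,n}$. By varying the number of points added on $\ell_1$, we obtain every sufficiently large $n$.
\end{proof}

\begin{corollary}\label{COR:char}
Fix $r\geq4$, and let $M$ be the uniform matroid of rank $r$ on $n$ elements.
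\begin{enumerate}[label=(\roman*)]
\item Over any given field, the slack ring $\kk[\xx]/I_M$ is neither normal nor Cohen--Macaulay for all large $n$.
\item For any given prime $p$ and all large $n$, the degree of $I_M$ over $\FF_p$ is strictly smaller than its degree over $\QQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
An open part of the spectrum of the slack ring is a torus bundle over $X_{r,n}$, so it has all the singularity types of $X_{r,n}$. For (i), let $W$ be two planes meeting in a point, over the prime field, and extend scalars.

For (ii), let $T=\ZZ[\xx]/I_M$. By Theorem~\ref{THM:main}, it is a domain of characteristic zero. So $T/pT$ is equidimensional and has the same Hilbert function as the slack ring over $\QQ$. The slack ring over $\FF_p$ is a domain, and it is the image of $T/pT$ in its localization at the variables. It therefore defines a component of $T/pT$ of multiplicity one. Now take $W=\Spec\ZZ[\sqrt p\,]$ at its point over $p$. The fiber of $W$ over $p$ is generically nonreduced, so $T/pT$ has a generically nonreduced component. This is a different component, and it adds to the degree.
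\end{proof}

The values of $n$ produced by the proof are large, and we do not determine the smallest $n$ for which $X_{4,n}$ fails to be normal.

\appendix
\section{Notation}\label{AP:notation}

\begin{center}
\begin{tabular}{|ll|}
\hline
Symbol & Meaning\\
\hline
$I_M$ & slack ideal\\
$X_M$, $X_M^\circ$ & projective slack scheme and its open part\\
$X_{r,n}$ & $X_M$ for the uniform matroid\\
$Gr(M)$, $\Grb$ & Grassmannian of $M$ and its closure\\
$U_M$, $\Ub$ & universal realization ideal and its saturation\\
$\Gamma_M$ & projective scheme defined by $\Ub$\\
$\pi$ & column span morphism, see Corollary~\ref{COR:pi}\\
$\fj_H$, $\fj_J$ & centers of the blow-up\\
$\DD(Z,A)$ & deformation to the normal cone of $Z\subseteq A$\\
$\RR(N)$ & scheme of matrices realizing $N$\\
\hline
\end{tabular}
\end{center}

\end{document}
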